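# Edge burst on lossy non-Hermitian lattices: exact criterion, amplitude and winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum walker released deep inside a lossy lattice can leak out of a distant edge with an unexpectedly large probability. We determine when this edge burst occurs on every periodic one-dimensional lattice with finite-range hopping, on-site loss and no completely lossless band. An edge bursts if and only if its reflection matrix for lossless modes is not an isometry. The burst survives every passive termination if and only if a winding number, evaluated at a real energy, is positive. Otherwise a finite lossless termination removes it. For generic lattices we also obtain the exact amplitude and profile of the burst produced by a walker starting on one site, and the exact range of this amplitude over all terminations. The difference between the bulk and edge decay exponents, previously found to be 0 or 1, can be any rational number between them. For the bipartite lattice on which the effect was discovered, the edge profile and its crossover at threshold are given in closed form.

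## I. Introduction

Quantum walks [1] are a standard probe of lattice dynamics. When some sites are leaky, the position from which the walker escapes becomes an observable, and it can carry topological information [2]. Wang, Liu and Zhang [3] found numerically that on a lossy bipartite lattice the escape probability has a sharp peak at an edge far from the starting point. They connected the peak with edge states and the non-Bloch winding number $W$ [4].

Xue, Hu, Song and Wang [5] named the effect the edge burst and showed that edge states are not its cause. They attributed it to the skin effect combined with a closed imaginary gap. The bulk and edge losses fall with distance as $d^{-\alpha_b}$ and $d^{-\alpha_e}$, and they obtained $\alpha_e=\alpha_b-1$ by arguing that the probability which would have passed the edge accumulates there. The burst has since been observed [6], and the gap-closing points have been described as dark modes [7].

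Later work shows that this picture is incomplete. Edge peaks occur without skin localization in inhomogeneous chains [8]. Liu *et al.* [9] evaluated the accumulation estimate explicitly and found that it disagrees with numerics at weak and strong loss. Li, Lee and Li [10] computed the reflection amplitude of a two-chain model whose boundary can amplify, and found $\alpha_e=\alpha_b$ where the reflection is perfect. These studies treat particular models. To our knowledge, no necessary and sufficient condition for the burst has been proved.

In this work we prove such a condition for any number of bands, any finite hopping range and any passive termination. Degenerate bands and vanishing group velocities are allowed. We identify the bulk invariant that makes the burst unavoidable, show that no other bulk obstruction exists, and compute the amplitude. That spectral winding counts the net chirality of long-lived modes is known from Refs. [11]. Our methods borrow from threshold scattering in waveguides [12], the characteristic function of a dissipative operator [13], and Loewner-matrix realization [14].

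Section II introduces the lattices. Section III derives the distribution of the decay probability near the edge. Section IV defines the winding number and proves the criterion, and Sec. V concludes. All results are analytical.

## II. Model and method

Each cell $m\ge1$ holds $n$ sites, and in the bulk

$$(H\psi)_m=h\psi_m+T\psi_{m+1}+T^\dagger\psi_{m-1},\qquad H(\beta)=h+T\beta+T^\dagger\beta^{-1}. \tag{1}$$

The chain ends on the left in a *termination*, a cell $m=0$ with any finite number of sites:

$$(H\psi)_0=h_c\psi_0+T_c\psi_1,\qquad (H\psi)_1=h\psi_1+T\psi_2+T_c^\dagger\psi_0 .$$

The loss operator $\Gamma=i(H-H^\dagger)$ acts within cells. We assume passivity, $\Gamma\ge0$, and write $Y=\Gamma^{1/2}$. After cells are grouped, this covers every periodic chain with finite-range Hermitian hopping and on-site loss, with any passive modification of finitely many sites. The matrix $T$ may be singular.

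An eigenvector of $H(e^{ik})$ with real $k$ and real energy is annihilated by $Y$ and is called a *dark mode*. It exists exactly when the matrices $\Gamma H(e^{ik})^l$, $0\le l<n$, have a common null vector. By analyticity this happens for finitely many $k$ or for all $k$. **We assume throughout that it happens for finitely many**, which means that every walker on the infinite lattice eventually decays.

With $G(z)=(z-H)^{-1}$, a walker prepared in the state $\chi$ escapes from cell $m$ with probability

$$P_m=\int_0^\infty|(Ye^{-iHt}\chi)_m|^2dt=\int\frac{d\omega}{2\pi}\,|(YG(\omega+i0)\chi)_m|^2 . \tag{2}$$

For real $\omega$ put $K=\omega-H$, so that $K^\dagger=K-i\Gamma$. The current form is

$$J_m(\phi,\psi)=i\langle\phi_m,T\psi_{m+1}\rangle-i\langle\phi_{m+1},T^\dagger\psi_m\rangle .$$

Summation by parts gives, for $M\ge1$,

$$\sum_{m\le M}\big[\langle\phi_m,(K\psi)_m\rangle-\langle(K^\dagger\phi)_m,\psi_m\rangle\big]=iJ_M(\phi,\psi). \tag{3}$$

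If $K\psi=0$, then $J_M(\psi,\psi)=-\sum_{m\le M}|(Y\psi)_m|^2$. If $K^\dagger\psi=0$, the sign is reversed. Between bulk solutions annihilated by $Y$, which we also call dark, $J_m$ is independent of $m$ and is written $J$.

We also use the Green function of the infinite chain,

$$G^\infty_x(z)=\int_0^{2\pi}\frac{dk}{2\pi}\,e^{ikx}\,[z-H(e^{ik})]^{-1},\qquad \operatorname{Im}z>0 .$$

It is algebraic in $z$ by the residue theorem, and $G_0^\infty$ is invertible because its imaginary part is negative definite. Deleting cell 0 gives the half-line Green function $G^\infty_{m-m'}-G^\infty_m(G^\infty_0)^{-1}G^\infty_{-m'}$, and a Schur complement then attaches the termination. Hence **each matrix element of $G(z)$ is a rational function of $z$ and of finitely many entries of $G^\infty(z)$**.

## III. Distribution of the decay probability near the edge

### A. The bipartite lattice

The model of Ref. [3] has $L$ cells with sites $A$ and $B$, and

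$$h=\begin{pmatrix}0&v\\v&-i\gamma/2\end{pmatrix},\qquad T=\frac r2\begin{pmatrix}-i&1\\1&i\end{pmatrix}.$$

We take $v,r,\gamma>0$, since reversing $v$ exchanges the two edges. Put $g=\gamma/4$ and $\rho=|v-g|/(v+g)$. The walker starts on site $A$ of cell $d$.

**Result 1.** *For fixed $m\ge1$, as $d\to\infty$ and $L-d\to\infty$,*

$$P_m=\big[(1-\rho^2)\rho^{2m-2}+o(1)\big]F, \tag{4}$$

*where*

$$F=\sqrt{\frac{v\,(r^2-v^2+g^2)}{\pi g\,(r^2-v^2)\,d}}\quad\text{for fixed }v<r, \tag{5}$$

$$F=\Big(\frac{\gamma}{rd}\Big)^{1/4}\int_{-\infty}^{\infty}\frac{dx}{2\pi}\,e^{-(x^2+\xi)^2}\quad\text{for fixed }\xi=(v^2-r^2)\sqrt{\frac{d}{\gamma r^3}} . \tag{6}$$

*For fixed $v>r$, $P_m$ is exponentially small in $d$.*

*Proof.* In the variables $\psi^A_m+i\psi^B_m$ and $\psi^B_m+i\psi^A_m$, the matrix $H+ig$ is tridiagonal with zero diagonal. Its upper entries alternate $v+g,\ r$, and its lower entries alternate $v-g,\ r$. The source in cell $d$ is $(1,i)$.

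Let $\zeta=\omega+ig$, and let $\lambda_\pm$ be the roots of

$$\lambda^2-(\omega^2+2ig\omega-v^2-r^2)\lambda+r^2(v^2-g^2)=0. \tag{7}$$

With $U_l=(\lambda_+^{l+1}-\lambda_-^{l+1})/(\lambda_+-\lambda_-)$, the leading and trailing minors of $\omega-H$ of sizes $2l$ and $2l+1$ are $\Delta_l=U_l+r^2U_{l-1}$ and $\zeta U_l$. For $m<d$, Cramer's rule gives the $B$ amplitude of $G\chi$ as

$$B_m=\frac{[r(v+g)]^{d-m}\,N^-_{m-1}N^+_{L-d}}{2(v+g)\,\Delta_L},\qquad N_l^\pm=\zeta U_l\pm i(v+g)\Delta_l . \tag{8}$$

The Bloch factors are $\beta_\pm=\lambda_\pm/[r(v+g)]$. Neither lies on the unit circle for $\operatorname{Im}\omega>0$, and $|\beta_+\beta_-|=\rho$. By continuity from large $\omega$, we have $|\beta_+|\ge1$ and $|\beta_-|\le\rho$ on the real axis. Also $(\lambda_++r^2)(\lambda_-+r^2)=r^2\zeta^2\neq0$, and $|\lambda_+|$ is of order $|\zeta|^2$. Hence $B_m=\beta_+^{m-d}[A_m+O(\rho^{L-d})]$, where

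$$A_m=\frac{N^-_{m-1}}{2(v+g)\lambda_+^m}\Big[\frac{\zeta\lambda_+}{\lambda_++r^2}+i(v+g)\Big]$$

is bounded and continuous. These estimates are uniform in real $\omega$ and locally uniform in $v>0$.

Dark modes occur at $\omega^2=r^2-v^2$, with $\lambda_+=(v+g)(i\omega-v)$. There $\zeta\lambda_+=i(v+g)(\lambda_++r^2)$, so $N_l^-=(\omega-iv)\lambda_-^l$ and

$$\gamma|A_m|^2=(1-\rho^2)\rho^{2m-2}/v .$$

It remains to find $y=\ln|\beta_+|$. Eliminating the phase of $\beta_+$ from Eq. (7) gives

$$\frac{(\omega^2-v^2-r^2)^2}{4r^2(v\cosh y+g\sinh y)^2}+\frac{g^2\omega^2}{r^2(g\cosh y+v\sinh y)^2}=1 .$$

At $y=0$ the left side equals $1+(\omega^2+v^2-r^2)^2/(4r^2v^2)$, so $y$ vanishes only at dark points. There the $y$ derivative of the left side is $-2v(g^2+\omega^2)/(gr^2)$. As $(\omega,v)$ approaches a dark point, therefore,

$$2y=\frac{g\,(\omega^2+v^2-r^2)^2}{4v^3(g^2+\omega^2)}\,[1+o(1)] .$$

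Laplace's method in Eq. (2) now gives Eq. (5). The substitution $\omega=(\gamma r^3/d)^{1/4}x$ and dominated convergence give Eq. (6). For $v>r$, $y$ has a positive minimum and grows logarithmically at large $|\omega|$, which gives exponential decay. ∎

The threshold $v=r$ and the exponents $1/2$ and $1/4$ are those of Ref. [5], and Eq. (5) is the estimate of $P_1$ in Ref. [9]. The true value carries the additional factor

$$1-\rho^2=\frac{16v\gamma}{(4v+\gamma)^2}.$$

The coefficient of $d^{-1/2}$ thus vanishes at both weak and strong loss, where that estimate diverges. This is the trend of the numerical data in Ref. [9].

Equation (6) also suggests why $W$ seemed to predict the effect. For the parameters of Ref. [3] ($r=1/2$, $\gamma=1$, $d=26$), the jump of $W$ at $v^2=r^2+g^2$ lies at $\xi\approx0.9$, inside the crossover.

### B. Multiband lattices

We return to the general half-line. Label the dark modes by $j$, with momenta $k_j$, energies $\omega_j$ and unit vectors $u_j$. Call the lattice *regular* if:

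- each $\omega_j$ is a simple eigenvalue of $H(e^{ik_j})$, lying on a band $E_j(k)$;
- the velocities $V_j=E_j'(k_j)$ are nonzero;
- left-movers ($V_j<0$) of equal energy have different velocities.

Since $\operatorname{Im}E_j\le0$, the velocity is real, and

$$-2\operatorname{Im}E_j(k_j+q)=D_jq^{2s_j}[1+O(q)]$$

with $D_j>0$ and an integer $s_j\ge1$. Let $s$ be the largest $s_j$ among the left-movers.

The walker starts in cell $d$ with internal state $\chi$. Give each left-mover with $s_j=s$ the weight

$$c_j=|\langle u_j,\chi\rangle|^2\Big(\frac{|V_j|}{D_j}\Big)^{1/2s}\int\frac{dx}{2\pi}e^{-x^{2s}},$$

give the others weight zero, and put $C=\sum_jc_j$.

Let $\Phi_j$ be a stationary solution at energy $\omega_j$ whose only incoming wave is mode $j$, with unit flux. It is constructed in the proof below. Its outgoing amplitudes, in unit-flux right-movers, form column $j$ of the reflection matrix $R(\omega_j)$. Let $P^\infty(d)$ be the loss $d$ cells to the left of the start on the infinite lattice.

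**Result 2.** *On a regular lattice with a left-mover, for every termination and fixed $m$,*

$$P^\infty(d)=\Big[\frac{C}{2s}+o(1)\Big]d^{-1-1/2s},\qquad P_m=[C_m+o(1)]\,d^{-1/2s}, \tag{9}$$

*where $C_m=\sum_jc_j|(Y\Phi_j)_m|^2$. The total amplitude is*

$$C_{\rm edge}=\sum_mC_m=\sum_jc_j\big[1-(R^\dagger R)_{jj}\big]. \tag{10}$$

Define $\alpha_e$ from $\sum_{m\le\ell}P_m$ with $\ell$ large and fixed. For $C>0$, Result 2 says that $\alpha_e=\alpha_b-1$ holds exactly when $C_{\rm edge}>0$.

*Proof.* Work in a small disc around a real energy $\omega_0$. For the dark modes at $\omega_0$, define $k_j(z)$ by $E_j(k_j(z))=z$, and let $\Pi_j$ be the band projector there. Shifting the $k$ contour gives, for $x\le0$,

$$G^\infty_x(z)=i\sum_{V_j<0}e^{ik_j(z)x}\,\frac{\Pi_j}{E_j'}+O(e^{-\kappa|x|}),\qquad\kappa>0. \tag{11}$$

For $x\ge0$ the right-movers appear instead, with the opposite sign. All terms continue analytically to the disc, so by Sec. II the elements of $G$ are meromorphic there.

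Since $\|G\|\le1/\operatorname{Im}z$, a pole at $\omega_0$ is simple. By the mean ergodic theorem for contraction semigroups, its residue is the orthogonal projector on the normalizable states of energy $\omega_0$. These states are dark, so $YG$ has no pole.

Let $f_j(z)$ be the analytic family of Bloch waves with momentum $k_j(z)$ and unit flux at $\omega_0$, restricted to $m\ge1$. Then $(z-H)f_j$ is supported on cells 0 and 1, and we set

$$\Phi_j(z)=f_j-G(z)\,[(z-H)f_j].$$

By Eq. (3), $(\omega_0-H)f_j$ is orthogonal to the normalizable states of energy $\omega_0$. Hence $\Phi_j$ is analytic at $\omega_0$. The difference $\psi=\Phi_j-f_j$ obeys

$$\psi_m=G^\infty_{m-2}T^\dagger\psi_1-G^\infty_{m-1}T\psi_2\qquad(m\ge2)$$

for $\operatorname{Im}z>0$, and hence at $\omega_0$. It therefore consists of right-movers and an exponentially decaying part, as required.

Likewise, the response to the source in cell $d$ equals $G^\infty_{m-d}\chi$, restricted to $m\ge1$, minus $G$ applied to the mismatch on cells 0 and 1. Inserting Eq. (11), the amplitude in Eq. (2) becomes

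$$\sum_{V_j<0}b_j(\omega)\,e^{-ik_j(\omega)d}\,(Y\Phi_j(\omega))_m+O(e^{-\kappa d}),$$

where $b_j$ is analytic and $|b_j(\omega_j)|^2=|\langle u_j,\chi\rangle|^2/|V_j|$. Finitely many discs cover $|\omega|\le2\|H\|$. Larger frequencies contribute an exponentially small amount, by the Neumann series.

A cross term $j\ne l$ contains $e^{-id[k_j(z)-\overline{k_l(\bar z)}]}$. On a short real interval around $\omega_0$ its modulus is at most one, and at the endpoints it is exponentially small. The bracket has the nonzero real derivative $V_j^{-1}-V_l^{-1}$ at $\omega_0$. Bending the interval into the appropriate half-plane therefore makes the whole term exponentially small. Up to such errors,

$$P_m=\sum_{V_j<0}\int_{|\omega-\omega_j|<\delta}\frac{d\omega}{2\pi}\,|b_j|^2\,|(Y\Phi_j(\omega))_m|^2\,e^{2d\operatorname{Im}k_j(\omega)} . \tag{12}$$

With $q=(\omega-\omega_j)/V_j$ we have $2\operatorname{Im}k_j=-(D_j/|V_j|)q^{2s_j}[1+O(q)]$, and Laplace's method gives $P_m$.

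On the infinite lattice Eq. (12) holds with $f_j$ in place of $\Phi_j$. Current balance across one cell gives $|(Yf_j)_m|^2=-2\operatorname{Im}k_j\,[1+O(q)]$, which yields $P^\infty$. Finally, $J$ vanishes between dark waves of equal energy and different momenta, so Eq. (3) gives Eq. (10). ∎

### C. Fractional exponents

**Result 3.** *For all integers $s\ge1$ and $0\le a\le s$ there is a lattice with $H(\beta)=H(1/\beta)$, and a termination, for which*

$$\alpha_b=\frac{2s+1}{2s},\qquad\alpha_e=\frac{2a+1}{2s}.$$

Thus $\alpha_b-\alpha_e=1-a/s$ takes every rational value in $[0,1]$. The case $a=0$ is a full burst with a uniform reciprocal bulk that has no skin effect.

*Proof.* Let $Q$ be the adjacency matrix of the half-line. On two copies $A,B$ of the half-line take

$$\begin{pmatrix}Q&Q^s\\Q^s&-i\gamma/2\end{pmatrix},$$

and add one site $o$ of energy $-i\gamma/2$, coupled to the vector $Q^a|1,A\rangle$. The walker starts on an $A$ site.

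With $\mu=2\cos k$, the bands obey $(E-\mu)(E+i\gamma/2)=\mu^{2s}$. The only dark modes are $k=\pm\pi/2$, at $E=0$, and they have order $s$. Grouping an odd number of sites, more than $s$, into each cell gives a regular lattice of the form (1).

At energy $z$ near zero, $\mu=z+O(z^2)$. Consider the standing wave $\Psi^A_m=\sin km$, $\Psi^B=\mu^s\Psi^A/(z+i\gamma/2)$, $\Psi_o=0$. It satisfies $(z-H)\Psi=-\mu^a\sin k\,|o\rangle$. Up to a nonvanishing factor, the scattering solution is therefore

$$\Phi=\Psi+\mu^a\sin k\;G(z)|o\rangle ,$$

and $Y\Phi=O(z^a)$ in each cell. Eliminating $A$ and $B$ gives

$$\frac1{G_{oo}}=z+\frac{i\gamma}2-\int_{-2}^2\frac{dx}{2\pi}\,\frac{x^{2a}\sqrt{4-x^2}}{z-x-x^{2s}/(z+i\gamma/2)} .$$

At $z=0$ the only real zero of the denominator is the simple one at $x=0$. The contour can be deformed around it, so the integral stays bounded and $G_{oo}(0)\neq0$. Hence $\Phi_o$ vanishes to order exactly $a$, and Eq. (12) gives $\alpha_e$. ∎

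## IV. Winding number and criterion for the edge burst

We now drop regularity, so we need a definition that does not presuppose a power law. We say that the edge **bursts** if, for some fixed $\ell$,

$$\lim_{d\to\infty}\ \sup\Big\{\sum_{m\le\ell}P_m:\ \|\chi\|=1,\ \chi_m=0\text{ for }m<d\Big\}>0 . \tag{13}$$

In words, suitable wave packets released arbitrarily far away escape at the edge with a probability that does not tend to zero. Equivalently, the positive operator

$$X_\ell=\int_0^\infty e^{iH^\dagger t}\,Y_\ell^2\,e^{-iHt}\,dt$$

is not compact, where $Y_\ell$ is $Y$ restricted to cells $m\le\ell$.

A burst is also visible to walkers starting on one site. It forces $\operatorname{tr}X_\ell=\infty$, so for some starting sublattice the edge loss is not summable over $d$. Since $\sum_dP^\infty(d)\le1$, the ratio of the edge peak to the bulk background is unbounded.

For real $\omega$, let $w_\pm$ be the winding numbers of $\det[\omega-H(\beta)]$ on the circles $|\beta|=e^{\pm\kappa}$. Here $\kappa>0$ is so small that all zeros in the closed annulus have $|\beta|=1$. Define

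$$\nu(\omega)=w_++w_- . \tag{14}$$

**Result 4.** *For every lattice of Sec. II the following hold.*

*(a) At each real $\omega$ the bulk has $n_L$ incoming and $n_R$ outgoing dark channels, with $n_L-n_R=\nu(\omega)$. Each termination defines a contraction $R(\omega):\mathbb C^{n_L}\to\mathbb C^{n_R}$. For regular lattices these are the modes and the reflection matrix of Sec. III B.*

*(b) The edge bursts if and only if $R^\dagger R\ne1$ at some $\omega$.*

*(c) Every choice of contractions at the dark energies is realized by some termination. It can be taken lossless if all of them are isometries.*

Since $\mathbb C^{n_L}$ embeds isometrically in $\mathbb C^{n_R}$ exactly when $\nu\le0$, the lattices fall into three classes.

| Bulk | Left edge |
|---|---|
| $\nu(\omega)>0$ for some $\omega$ | Bursts for every termination |
| $\nu\le0$ everywhere, $n_L>0$ somewhere | Some terminations burst, and some lossless termination does not |
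| $n_L=0$ everywhere | Bursts for no termination |

The proof uses two standard facts [15].

- A block Toeplitz operator with a continuous invertible symbol is Fredholm. Its index is the winding number of the determinant, in the convention that $\psi_m\mapsto\psi_{m+1}$ has symbol $\beta$.
- For Wiener–Hopf operators whose matrix symbols are continuous on $\mathbb R\cup\{\infty\}$, the difference $\mathcal W(A)\mathcal W(B)-\mathcal W(AB)$ is compact, and $\|\mathcal W(A)\|\le\max\|A\|$.

### A. Dark channels

Fix a real $\omega$. Let $e^{ik_0}$ be a zero of $\det K(\beta)$ on the unit circle. The local Smith form [16] provides vector polynomials $u_j(q)$, with independent $u_j(0)$, and integers $p_j\ge1$ such that

$$K(e^{i(k_0+q)})\,u_j(q)=O(q^{p_j}).$$

The $p_j$ add up to the order of the zero. For real $q$ we have $|Yu_j|^2=2\operatorname{Im}\langle u_j,Ku_j\rangle$, so $Yu_j=O(q^{\lceil p_j/2\rceil})$.

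For a smooth envelope $\eta(x)$ put

$$f_j[\eta]_m=e^{ik_0m}\,\big(u_j(-i\partial_x)\eta\big)(m).$$

Take $\eta=e^{iqx}$ and differentiate at $q=0$. This shows that $f_j[x^a]$ solves the bulk equation for $a<p_j$, and is dark for $a<\lceil p_j/2\rceil$. Collecting all zeros on the unit circle, define

$$\mathcal C=\operatorname{span}\{f_j[x^a]:2a+1\le p_j\},\qquad \mathcal S=\operatorname{span}\{f_j[x^a]:2a+1<p_j\}.$$

These solutions are dark, and their leading terms show that they are independent. Hence

$$\dim\mathcal C+\dim\mathcal S=\sum_jp_j=w_+-w_- . \tag{15}$$

The adjoint $K^\dagger$ has the same integers $p_j$. The same construction gives it a space $\mathcal S^\dagger$ with $\dim\mathcal S^\dagger=\dim\mathcal S$.

These spaces are chosen because their elements can be cut off at small cost. Let $\theta$ be smooth, compactly supported and equal to 1 near the origin. Replace $f=f_j[x^a]$ by $f^\epsilon=f_j[x^a\theta(x/\lambda)]$ with $\lambda=\epsilon^{-1/p_j}$, and extend linearly.

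The $l$th derivative of the envelope is $O(\lambda^{a-l})$ on $O(\lambda)$ cells. Taylor's theorem, with the vanishing on polynomials just noted, gives

$$\|f^\epsilon\|^2=O(\lambda^{2a+1}),\qquad\|Kf^\epsilon\|^2=O(\lambda^{2a+1-2p_j}),\qquad\|Yf^\epsilon\|^2=O(\lambda^{-1}).$$

As $\epsilon\to0$, therefore, $\|Yf^\epsilon\|\to0$ and

$$\epsilon\|f^\epsilon\|^2+\epsilon^{-1}\|Kf^\epsilon\|^2=\begin{cases}O(1),&f\in\mathcal C,\\ o(1),&f\in\mathcal S.\end{cases} \tag{16}$$

The second line also holds for $\mathcal S^\dagger$, with $K^\dagger$ in place of $K$.

Now take $f\in\mathcal C$, and $f'$ in $\mathcal S$ or $\mathcal S^\dagger$. Summation by parts over $m\ge1$ with the bulk operator gives, for small $\epsilon$,

$$-iJ(f',f)=\langle f'^\epsilon,Kf^\epsilon\rangle-\langle K^\dagger f'^\epsilon,f^\epsilon\rangle .$$

The right side tends to zero by Eq. (16). When $f'\in\mathcal S$, we also use $K^\dagger=K-iY^2$ and $\|Yf^\epsilon\|\,\|Yf'^\epsilon\|\to0$. Thus

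$$J(\mathcal S,\mathcal C)=J(\mathcal S^\dagger,\mathcal C)=0. \tag{17}$$

Let $n_L$ and $n_R$ be the numbers of negative and positive eigenvalues of $J$ on $\mathcal C$, and let $\mathcal N\supseteq\mathcal S$ be its null space. Choose coordinates on $\mathcal C/\mathcal N$ in which

$$J(f,f)=|f_{\rm out}|^2-|f_{\rm in}|^2 .$$

On a regular lattice all $p_j$ equal 1, and these coordinates are the amplitudes of the unit-flux Bloch waves.

### B. The reflection matrix

Let $\mathcal D$ be the space of half-line states with $e^{\kappa m}\psi_m$ square summable. Let $\mathcal D\oplus\mathcal C$ consist of such states plus a tail from $\mathcal C$ on $m\ge1$. Since $\mathcal C$ is dark, both $K$ and $K^\dagger$ map this space into $\mathcal D$.

The termination does not affect the Fredholm index, and each added tail raises it by one. The symbol of $K^\dagger$ is $K(1/\bar\beta)^\dagger$. Therefore

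$$\operatorname{ind}K=w_-+\dim\mathcal C,\qquad\operatorname{ind}K^\dagger=-w_++\dim\mathcal C . \tag{18}$$

By Eq. (3), a solution of $K\Phi=0$ in this space satisfies

$$\|Y\Phi\|^2=|\Phi_{\rm in}|^2-|\Phi_{\rm out}|^2, \tag{19}$$

and for $K^\dagger$ the right side changes sign. Solutions with tail in $\mathcal N$ are thus dark. They form the same space $Z$ for both operators. Put $b=\dim Z$.

If $\Phi_{\rm in}=0$, Eq. (19) gives $\Phi\in Z$. Hence $\dim\ker K\le b+n_L$, and similarly $\dim\ker K^\dagger\le b+n_R$. By Eq. (3), $Z$ annihilates both ranges, so both cokernels have dimension at least $b$. Consequently

$$\operatorname{ind}K\le n_L,\qquad\operatorname{ind}K^\dagger\le n_R .$$

On the other hand, Eqs. (15) and (18) give

$$\operatorname{ind}K+\operatorname{ind}K^\dagger=\dim\mathcal C-\dim\mathcal S\ \ge\ \dim\mathcal C-\dim\mathcal N=n_L+n_R .$$

All these inequalities are therefore equalities. In particular, the kernel of $K$ has dimension $b+n_L$, its cokernel has dimension $b$, and $n_L-n_R=w_-+w_+$.

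It follows that every value of $\Phi_{\rm in}$ occurs, and that it determines $\Phi_{\rm out}=R\,\Phi_{\rm in}$. Equation (19) shows that $R$ is a contraction. This proves (a).

### C. Proof of the criterion

*Incomplete reflection gives a burst.* Suppose $R^\dagger R\neq1$ at $\omega$. By Eq. (19), some solution has $Y_\ell\Phi\ne0$ for some $\ell$. Cut off its tail as above to obtain $\Phi^\epsilon$, and set

$$\chi_\epsilon=\epsilon^{-1/2}(K+i\epsilon)\Phi^\epsilon .$$

These states are bounded in norm by Eq. (16). On any fixed cell they eventually equal $i\sqrt\epsilon\,\Phi$, so they tend weakly to zero.

The Cauchy–Schwarz inequality in $G(z)=-i\int_0^\infty e^{izt}e^{-iHt}dt$ gives, for small $\epsilon$,

$$\langle\chi_\epsilon,X_\ell\chi_\epsilon\rangle\ge2\epsilon\,\|Y_\ell G(\omega+i\epsilon)\chi_\epsilon\|^2=2\|Y_\ell\Phi\|^2>0 .$$

Thus $X_\ell$ is not compact.

*Complete reflection excludes a burst.* Suppose $R^\dagger R=1$ at every real $\omega$, a condition that is empty where $n_L=0$. We proceed in three steps.

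**Step 1.** For each real $\omega$ and finitely supported $e$, the equation $K^\dagger\phi=Ye$ has a solution in $\mathcal D\oplus\mathcal S^\dagger$.

On this space $K^\dagger$ has index $-w_++\dim\mathcal S=-n_L$. By Eqs. (3) and (17), its kernel annihilates the range of $K$ on $\mathcal D\oplus\mathcal C$, and so has dimension at most $b$. Its cokernel then has dimension at most $b+n_L$.

By the same equations, the $b+n_L$ independent solutions of $K\Phi=0$ annihilate its range, so they span the cokernel. By hypothesis and Eq. (19) they are all dark, hence orthogonal to $Ye$. This proves the claim.

**Step 2.** Consider $S(z)=1-iYG(z)Y$ at $z=\omega+i\epsilon$. Taking the imaginary part of $\langle\psi,(\bar z-H^\dagger)\psi\rangle$ gives

$$\|S^\dagger e\|^2=\|e\|^2-2\epsilon\|G^\dagger Ye\|^2,\qquad\|YG^\dagger\|^2\le2/\epsilon . \tag{20}$$

Cut off the tail of $\phi$. Equation (16) gives $\epsilon\|\phi^\epsilon\|^2\to0$ and

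$$(K^\dagger-i\epsilon)\phi^\epsilon=Ye+o(\sqrt\epsilon).$$

Applying $G^\dagger$ shows that $\epsilon\|G^\dagger Ye\|^2\to0$ and that $YG^\dagger Ye\to Y\phi$ in norm. Hence $S^\dagger e$ converges in norm to a vector of norm $\|e\|$.

Let $S_{\ell\ell'}$ be the finite block of $S$ with rows in cells $m\le\ell$ and columns in cells $m\le\ell'$, where $\ell'\ge\ell$. It is algebraic by Sec. II and bounded by Eq. (20). Its Puiseux expansions show that it extends continuously to $\mathbb R\cup\{\infty\}$.

By the norm convergence just proved, the continuous functions $\|1-S_{\ell\ell'}S_{\ell\ell'}^\dagger\|$ decrease to zero at each $\omega$ as $\ell'\to\infty$. Dini's theorem makes the convergence uniform.

**Step 3.** Write $X_\ell=O^\dagger O$, where $(O\chi)(t)=Y_\ell e^{-iHt}\chi$. For a signal $e(t)$ on cells $m\le\ell$, compactly supported in time, put

$$\varphi(t)=\int_t^\infty e^{iH^\dagger(t'-t)}\,Ye(t')\,dt' .$$

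Then $\varphi(0)=O^\dagger e$, and differentiation gives

$$-\frac{d}{dt}\|\varphi\|^2=\|e\|^2-\|e-Y\varphi\|^2 .$$

The part of $e-Y\varphi$ in cells $m\le\ell'$ is $\mathcal W(S_{\ell\ell'})^\dagger e$. Integrating over $t>0$ therefore gives

$$0\le OO^\dagger\le1-\mathcal W(S_{\ell\ell'})\mathcal W(S_{\ell\ell'})^\dagger=\mathcal W(1-S_{\ell\ell'}S_{\ell\ell'}^\dagger)+\text{compact}.$$

By Step 2, the norm of the last Wiener–Hopf operator tends to zero as $\ell'\to\infty$. Hence $OO^\dagger$ is compact, and so is $X_\ell$. This proves (b).

### D. Terminations with prescribed reflection

Prescribe a contraction $R$ at each dark energy. Let $a$ run over all incoming channels at all these energies. Choose $f^a\in\mathcal C$, at energy $\omega_a$, with $f^a_{\rm in}$ the corresponding basis vector and $f^a_{\rm out}=Rf^a_{\rm in}$.

Define a Hermitian matrix by

$$M_{a'a}=\frac{J_0(f^{a'},f^a)}{i(\omega_a-\omega_{a'})}\quad(\omega_a\ne\omega_{a'}),\qquad M_{a'a}=\Lambda\,\delta_{a'a}\quad(\omega_a=\omega_{a'}).$$

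For large $\Lambda$ it is positive definite, so it is the Gram matrix of a basis $x_a$ of a finite-dimensional space. Take this space as cell 0, and define

$$T_c^\dagger x_a=T^\dagger f_0^a,\qquad h_cx_a=\omega_ax_a-T_cf^a_1 .$$

By construction $(x_a,f_1^a,f_2^a,\dots)$ is a stationary solution. The loss in cell 0 is

$$\langle x_{a'},i(h_c-h_c^\dagger)x_a\rangle=i(\omega_a-\omega_{a'})M_{a'a}-J_0(f^{a'},f^a).$$

This vanishes between different energies and equals $(1-R^\dagger R)_{a'a}$ at equal energies. The termination is therefore passive, and it is lossless when each $R$ is an isometry. By Sec. IV B its reflection matrices are the prescribed ones. This proves (c) and completes Result 4. ∎

The winding number also fixes how far a termination can lower the burst.

**Result 5.** *In the setting of Result 2, the values of $C_{\rm edge}$ over all terminations form exactly the interval $[C_{\min},C]$. Here $C_{\min}$ is the sum, over the energies with $\nu(\omega)>0$, of the $\nu(\omega)$ smallest weights $c_j$ at that energy.*

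*Proof.* At each energy the numbers $1-(R^\dagger R)_{jj}$ lie in $[0,1]$. Their sum is at least $\nu$, because $\operatorname{tr}R^\dagger R\le n_R$. Equation (10) then gives both bounds.

The lower bound is attained when $R$ annihilates the $\max(\nu,0)$ modes of smallest weight and is isometric on the others. Multiplying these matrices by a common factor in $[0,1]$ sweeps out the interval. All of them are realized by Result 4(c). ∎

Finally, consider again the bipartite lattice of Ref. [3], with $r>0$.

- For $0<v\le r$, at $\omega=\pm\sqrt{r^2-v^2}$ we have $|\beta_+|=1$ and $|\beta_-|<1$. Thus $w_-=0$, $w_+=1$ and $\nu=1$.
- For $v=0$, each dark energy has a single $p_j=2$. Then $\mathcal C=\mathcal S$ and $n_L=0$.
- For $-r\le v<0$ the dark modes move to the right, and for $|v|>r$ there are none.

The left edge therefore bursts for every termination when $0<v\le r$, and for no termination otherwise.

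## V. Conclusions

We have classified the edge burst on periodic one-dimensional lattices with on-site loss on which the walker always decays. It occurs exactly when the edge fails to reflect the dark channels completely. The winding number $\nu$ counts the excess of incoming over outgoing channels, and its positivity at some real energy is necessary and sufficient for the burst to survive every passive termination.

For regular lattices the same reflection matrix gives the exact amplitude, and $\nu$ gives its sharp minimum. When all the weights $c_j$ are positive, the definition (13) is equivalent to $\alpha_e=\alpha_b-1$. Without a burst in this sense, weaker edge peaks with fractional exponents can remain, as Result 3 shows.

The classification needs no regularity, whereas the single-site amplitudes were derived only for regular lattices. The general results concern a half-infinite chain, and finite length was treated only for the bipartite model. Bulk disorder and higher dimensions are not covered. The profile (4) and the crossover (6) have no adjustable parameters and could be tested in coupled-waveguide realizations of that model.
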